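\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\hphi}{\hat{\varphi}}
\newcommand{\lf}[2]{\langle #1,\,#2\rangle}
\DeclareMathOperator{\tr}{tr}

\title{Liouville integrability of deformed cluster maps\\ of classical Dynkin type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
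Kim \cite{kim} constructed a two-parameter deformation of the cluster map of type $D_{2N}$ and conjectured, on the evidence of its degree growth, that it is integrable. We prove this conjecture and extend it to odd rank and to the other classical types. For every rank $r$ and all non-zero values of the two parameters, the deformed maps of types $D_r$ and $A_r$ have a $2\times2$ Lax pair and are Liouville integrable with respect to the cluster symplectic form. Their generic level sets are birational to Jacobians of explicit hyperelliptic curves, on which the maps are translations. Folding gives integrable deformations of types $B$ and $C$. We also construct a Laurentification in type $D_r$ for all $r$, and show that for $r\geq5$ the reduced map is periodic if the product of the parameters is $1$, and has exactly quadratic degree growth otherwise.
\end{abstract}

\section{Introduction}

A cluster algebra \cite{fz1} is generated from an initial seed by birational transformations called mutations. When a sequence of mutations restores the quiver up to relabelling, it can be iterated, and the resulting dynamical system is called a \emph{cluster map} \cite{FH}. Dynkin quivers give cluster maps of finite order, a property known as Zamolodchikov periodicity. Hone and Kouloukas \cite{hk} found that parameters can be inserted into the exchange relations so that periodicity is lost but the invariant two-form survives. Their simplest example is of type $A_2$, and can be written as
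\[
x_1'x_1=1+a_1x_2,\qquad x_2'x_2=1+a_2x_1',
\]
where a prime denotes the next iterate. This map has a first integral for all $a_1,a_2$. It also admits a \emph{Laurentification}, that is, a lift to a cluster map in more variables.

Liouville integrable deformations have been found one rank at a time: in types $A_2,A_3,A_4$ \cite{hk}, in types $C_2,B_3,D_4$ \cite{hkm24}, and in type $A_6$ \cite{ghk}. The elliptic surface of the $D_4$ map is studied in \cite{hkm25}. Two infinite families are also known, of type $A_{2N}$, due to Grabowski, Hone and Kim \cite{ghk}, and of type $D_{2N}$, due to Kim \cite{kim}. In both papers a Laurentification is built by local expansion of quivers, and the denominator vectors are shown to grow quadratically. This establishes zero algebraic entropy, but it does not produce first integrals. Liouville integrability is left open for $A_{2N}$ with $N>3$ in \cite{ghk}, and is conjectured for $D_{2N}$ with $N\geq3$ in \cite{kim}.

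In this paper we settle both problems, with no restriction on the parity of the rank and no genericity assumption on the parameters. The \emph{deformed map of type $D_r$}, for $r\geq4$ and $\alpha,\beta\in\C^*$, is
\begin{equation}\label{Dmap}
\begin{aligned}
x_j'x_j&=\alpha\beta+x_{j-1}'x_{j+1}\qquad(1\leq j\leq r-3,\quad x_0'=1),\\
x_{r-2}'x_{r-2}&=\alpha\beta+x_{r-3}'x_{r-1}x_r,\\
x_{r-1}'x_{r-1}&=\alpha+x_{r-2}',\qquad x_r'x_r=\beta+x_{r-2}'.
\end{aligned}
\end{equation}
The \emph{deformed map of type $A_r$}, for $r\geq2$ and $a_1,a_r\in\C^*$, is
\begin{equation}\label{Amap}
x_j'x_j=1+x_{j-1}'x_{j+1}\qquad(1\leq j\leq r,\quad x_0'=a_1,\quad x_{r+1}=a_r).
\end{equation}
For even $r$ these are the two-parameter families of \cite{kim} and \cite{ghk}.

The key step is a change of variables which turns both maps into discrete symmetries of the periodic dressing chain, and we borrow several tools from that subject. The generating function of the integrals and the pencil of brackets go back to Veselov and Shabat \cite{VS}, who proved integrability of the chain of odd period. The elementary symmetry is Adler's recutting \cite{adler}; see \cite{izo} for the integrability of Euclidean recutting. Arnold, Fuchs and Tabachnikov \cite{AFT} study centroaffine recutting with essentially the Lax matrix used here, but do not treat Poisson structures. For undeformed friezes of odd period, the cluster symplectic form is compared with a bracket on polygons in \cite{AFIT}. What we add is the identification of \eqref{Dmap} and \eqref{Amap} with such symmetries, and proofs of involutivity and independence on the cluster phase space for both parities. In type $A$ this phase space lies in the critical locus of one of the integrals of the chain, so independence on the ambient space would not suffice.

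The paper is organised as follows. In Section \ref{s:prelim} we put the two maps in a common form and describe their symplectic reduction. In Section \ref{s:low} we introduce the new variables through the examples $D_4$ and $D_6$. Section \ref{s:lax} gives the Lax pair in all ranks. In Section \ref{s:liouville} we prove the main result, Theorem \ref{main}, on Liouville integrability, and deduce the same for types $B$ and $C$. In Section \ref{s:laurent} we extend Kim's Laurentification to all ranks and deduce Kim's conjecture. In Section \ref{s:degree} we linearise the maps on hyperelliptic Jacobians and study their degree growth.

\section{Preliminaries}\label{s:prelim}

We write $\lf{f}{g}=\dd\log f\wedge\dd\log g$. A quiver with exchange matrix $(b_{ij})$ determines the two-form $\sum_{i<j}b_{ij}\lf{x_i}{x_j}$. When this form is degenerate, one passes to the space of its null leaves, on which a cluster map induces a symplectic map \cite{FH}. As in \cite{FH,hkm24,kim}, integrability refers to this \emph{symplectic reduction}.

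\begin{defn}[\cite{maeda,veselov}]
A birational symplectic map in dimension $2m$ is \emph{Liouville integrable} if it has $m$ functionally independent first integrals whose Poisson brackets vanish.
\end{defn}

Both \eqref{Dmap} and \eqref{Amap} induce a birational map $\varphi$ of the form
\begin{equation}\label{normal}
z_j'z_j=c+z_{j-1}'z_{j+1}\qquad(1\leq j\leq d),\qquad z_0=z_0'=1,
\end{equation}
as follows.
\begin{itemize}
\item[(D)] Put $d=r-1$, $c=\alpha\beta$, $z_j=x_j$ for $j<d$, and $z_d=x_{r-1}x_r$. The product of the last two relations in \eqref{Dmap} is the case $j=d$ of \eqref{normal}, with $z_{d+1}:=z_{d-1}'+\alpha+\beta$.
\item[(A)] Put $d=r$, $c=a_1^{-2}$ and $z_j=x_j/a_1$. Then $z_{d+1}$ is the constant $e:=a_r/a_1$.
\end{itemize}
Throughout the paper we set
\[
\eps=0\ \text{ in case (D)},\qquad \eps=1\ \text{ in case (A)},\qquad p=d+1+2\eps,\qquad m=\lfloor d/2\rfloor .
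\]

In both cases the two-form of the Dynkin quiver is
\[
\omega=\sum_{j=1}^{d-1}\lf{z_j}{z_{j+1}}.
\]
Its invariance, known from \cite{hk}, is easy to see. The product $z_jz_j'$ is a function of $Y_j$, where $Y_j=z_{j-1}'z_{j+1}$ for $j<d$ and $Y_d=z_{d-1}'$. Hence $0=\sum_j\lf{z_jz_j'}{Y_j}=\omega-\varphi^*\omega$, since the mixed terms cancel.

If $d$ is even, then $\omega=\sum_{k=1}^m\lf{z_{2k-1}}{z_{2k}/z_{2k-2}}$ is symplectic on $X=(\C^*)^d$. Up to an overall sign, its Poisson bracket is given for $i<j$ by
\begin{equation}\label{bracket}
\{z_i,z_j\}=\begin{cases}z_iz_j&\text{if $i$ is odd and $j$ is even},\\0&\text{otherwise}.\end{cases}
\end{equation}
If $d$ is odd, the kernel of $\omega$ is generated by the scaling
\begin{equation}\label{scaling}
z_j\mapsto tz_j\quad(j\text{ odd}),\qquad z_j\mapsto z_j\quad(j\text{ even}),
\end{equation}
which $\varphi$ conjugates to its inverse. We then let $X$ be the quotient by \eqref{scaling}, with coordinates $y_j=z_{j+1}/z_{j-1}$ for $1\leq j<d$. It can be identified with the slice $z_d=1$, and $z_d$ is a Casimir of \eqref{bracket}. So the bracket on $X$ is again \eqref{bracket}, applied to invariant functions. For either parity $\dim X=2m$, and we denote the reduced map on $X$ by $\hphi$.

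\section{Deformed cluster maps of types $D_4$ and $D_6$}\label{s:low}

Put $z_{-1}=0$ and $S_j=\sum_{i=1}^j(z_{i-1}z_i)^{-1}$. In case (D) we define
\begin{equation}\label{gD}
g_j=\frac{z_{j-2}+z_j}{z_{j-1}}\quad(1\leq j\leq p-1),\qquad g_p=\frac{z_{d-1}+\alpha+\beta}{z_d}+cS_d,
\end{equation}
and we write $\delta=(c-1)/g_1$. The two formulae for $\varphi$ in this section are special cases of Proposition \ref{chain} below.

In type $D_4$ the map becomes $(g_1,g_2,g_3,g_4)\mapsto(g_2+\delta,g_3,g_4-\delta,g_1)$. It exchanges $g_1+g_3$ with $g_2+g_4$, and so it preserves
\[
(g_1+g_3)(g_2+g_4)=\frac{(1+y_1+y_2)\big[y_2(y_1+1)(y_1+c)+(y_1+\alpha)(y_1+\beta)\big]}{y_1^2y_2}.
\]
This is the first integral of \cite{hkm24} plus the constant $c+3$.

In type $D_6$, the first open case, the map becomes
\[
(g_1,\dots,g_6)\mapsto(g_2+\delta,\,g_3,\,g_4,\,g_5,\,g_6-\delta,\,g_1).
\]
Substitution shows that it preserves
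\[
I_1=(g_1+g_3+g_5)(g_2+g_4+g_6),\qquad I_2=g_2g_3g_4g_5\,(g_1g_6+1-c).
\]
For instance, the orbit tabulated in \cite{kim} has $\alpha=2$, $\beta=3$ and all initial $x_j=1$. Its first step is $(1,2,2,2,2,36)\mapsto(7,2,2,2,31,1)$, with $I_1=200$ and $I_2=496$ at both points.

\section{Lax pair of the deformed maps}\label{s:lax}

In case (D) we keep the variables \eqref{gD}. In case (A) we put $z_{d+2}=0$, $\tilde c=c/e^2$, and
\begin{equation}\label{gA}
g_j=\frac{z_{j-2}+z_j}{z_{j-1}}\quad(1\leq j\leq p-1),\qquad g_p=cS_{d+1}.
\end{equation}
In both cases $z_j=g_jz_{j-1}-z_{j-2}$, so $g_1,\dots,g_d$ are birational coordinates on $(\C^*)^d$. When $d$ is odd, that is when $p$ is even, the scaling \eqref{scaling} acts by $g_j\mapsto t^{(-1)^{j+1}}g_j$ for all $j\leq p$.

\begin{prop}\label{chain}
Let $\delta=(c-1)/g_1$ and $h=g_p-\delta$. In case (D),
\[
(g_1',\dots,g_p')=(g_2+\delta,\ g_3,\dots,g_{p-1},\ h,\ g_1).
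\]
In case (A), with $\tilde\delta=(\tilde c-1)/h$,
\[
(g_1',\dots,g_p')=(g_2+\delta,\ g_3,\dots,g_{p-2},\ g_{p-1}-\tilde\delta,\ h,\ g_1+\tilde\delta).
\]
\end{prop}

\begin{proof}
First, $g_1'=(c+z_2)/z_1=g_2+\delta$. Subtracting two consecutive relations \eqref{normal} gives
\begin{equation}\label{shift}
g_j'=\frac{z_{j-1}+z_{j+1}}{z_j}\qquad(2\leq j\leq d).
\end{equation}
This equals $g_{j+1}$, except when $j=d$ in case (D). Dividing \eqref{normal} by $z_jz_{j+1}$, or by $z_{j-1}'z_j'$, gives telescoping sums, from which
\begin{equation}\label{tele}
\frac{z_{j-1}'}{z_j}=cS_j-\delta\quad(1\leq j\leq d+1),\qquad cS_d'=z_1-\frac{z_{d+1}}{z_d'}.
\end{equation}
In case (D) we obtain
\[
g_{p-1}'=\frac{z_{d-1}+\alpha+\beta}{z_d}+\frac{z_{d-1}'}{z_d}=h,\qquad g_p'=\frac{z_{d+1}}{z_d'}+cS_d'=g_1 .
\]
In case (A), \eqref{tele} with $j=d+1$ gives $g_{p-1}'=z_d'/e=h$. Since $z_{d-1}'=(z_dz_d'-c)/e$, we also have
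\[
g_{p-2}'=\frac{z_d}{e}+\frac{e-c/e}{z_d'}=g_{p-1}-\tilde\delta,\qquad
g_p'=cS_d'+\frac{c}{ez_d'}=g_1+\tilde\delta.\qedhere
\]
\end{proof}

We now read the indices of the $g_j$ modulo $p$, and define periodic constants by
\[
(\gamma_1,\dots,\gamma_p)=(1,\dots,1,c)\ \text{ in case (D)},\qquad(\gamma_1,\dots,\gamma_p)=(1,\dots,1,\tilde c,c)\ \text{ in case (A)}.
\]
With a spectral parameter $\la$, let
\[
L(g,\gamma)=\begin{pmatrix}g&\la-\gamma\\1&0\end{pmatrix},\qquad L_j=L(g_j,\gamma_j),\qquad M_k=L_kL_{k+1}\cdots L_{k+p-1}.
\]
Since $M_kL_k=L_kM_{k+1}$, the polynomials
\[
T(\la)=\tr M_k,\qquad\Delta(\la)=\det M_k=\prod_{j=1}^p(\gamma_j-\la)
\]
do not depend on $k$. Define continuants by $K_{i,i-2}=0$, $K_{i,i-1}=1$ and $K_{i,j}=g_jK_{i,j-1}+(\la-\gamma_{j-1})K_{i,j-2}$. By induction,
\begin{equation}\label{product}
L_i\cdots L_j=\begin{pmatrix}K_{i,j}&(\la-\gamma_j)K_{i,j-1}\\K_{i+1,j}&(\la-\gamma_j)K_{i+1,j-1}\end{pmatrix}.
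\end{equation}
The continuant $K_{i,j}$ is a sum over the matchings of the path with vertices $i,\dots,j$, where a chosen edge $(k,k+1)$ has weight $\la-\gamma_k$ and an unmatched vertex $k$ has weight $g_k$. By \eqref{product}, $T$ is the same sum over the matchings of the $p$-cycle.

\begin{thm}[Lax pair]\label{lax}
In both cases $M_2'=M_3$, that is, $L_2M_2'=M_2L_2$. Hence the coefficients of $T(\la)$ are first integrals of $\hphi$.
\end{thm}

\begin{proof}
We use the recutting identity
\begin{equation}\label{recut}
L(f,a)L(g,b)L(k,\gamma)=L(f-s,b)L(g,a)L(k+s,\gamma),\qquad s=\frac{a-b}{g}.
\end{equation}
To check it, note from \eqref{product} that the left side is determined by $\gamma$, $g$, $fg+\la-a$, $gk+\la-b$ and its determinant. The substitution on the right changes none of these.

The last three factors of $M_3$ are $L(g_p,c)L(g_1,1)L(g_2,1)$. By \eqref{recut}, their product is $L(h,1)L(g_1,c)L(g_2+\delta,1)$. In case (D) this gives $M_2'$, by Proposition \ref{chain}. In case (A) we obtain $M_2'$ after one more use of \eqref{recut}:
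\[
L(g_{p-1},\tilde c)L(h,1)L(g_1,c)=L(g_{p-1}-\tilde\delta,1)L(h,\tilde c)L(g_1+\tilde\delta,c).
\]
Finally, for even $p$ the scaling \eqref{scaling} conjugates each $M_k$ by a constant diagonal matrix, so $T$ is a function on $X$.
\end{proof}

The two types are distinguished by their behaviour at $\la=0$.

\begin{lm}\label{zero}
We have $K_{1,j}(0)=z_j$ for $0\leq j\leq p-1$, and $K_{2,j}(0)=z_jS_j$ for $0\leq j\leq d+\eps$. In case (D), $T(0)=\alpha+\beta$. In case (A), $K_{2,p-1}(0)=1/e$ and $M_k(0)=\nu I$ for every $k$, where $\nu=-c/e$.
\end{lm}

\begin{proof}
Since $\gamma_1=\dots=\gamma_{p-2}=1$, the recurrence for $K_{1,j}(0)$ is that of $z_j$. The sequence $\tilde z_j=K_{2,j}(0)$ solves the same recurrence with $\tilde z_0=0$, $\tilde z_1=1$. Therefore $\tilde z_jz_{j-1}-\tilde z_{j-1}z_j=1$ for $1\leq j\leq p-1$. This gives $\tilde z_j=z_jS_j$, and in case (A) it also gives $\tilde z_{p-1}=1/e$.

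In case (D), \eqref{product} now yields $T(0)=g_pz_d-z_{d-1}-cz_dS_d=\alpha+\beta$. In case (A) it yields
\[
M_1(0)=\begin{pmatrix}-\tilde ce&0\\ g_p/e-\tilde ceS_{d+1}&-c/e\end{pmatrix}=\nu I .
\]
The other $M_k(0)$ are conjugate to this matrix, because no $\gamma_j$ vanishes.
\end{proof}

In case (A), expanding $\det M_k$ to first order at $\la=0$ shows that the coefficient of $\la$ in $T$ is the constant $\partial_\la\Delta(0)/\nu$. For even $p$, the leading term of $T$ is $2\la^{p/2}$. Thus in both cases
\begin{equation}\label{Hdef}
T(\la)=T_*(\la)+\la^{\eps}\,(H_1\la+H_2\la^2+\dots+H_m\la^m),
\end{equation}
where $H_k$ is the coefficient of $\la^{k+\eps}$ in $T$, and $T_*$ depends only on the parameters. The $H_k$ are Laurent polynomials in $z_1,\dots,z_d$. Counting matchings gives
\begin{equation}\label{top}
H_m=\sum_{j=1}^pg_j\quad(p\text{ odd}),\qquad
H_m=\Big(\sum_{j\text{ odd}}g_j\Big)\Big(\sum_{j\text{ even}}g_j\Big)-\sum_{j=1}^p\gamma_j\quad(p\text{ even}).
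\end{equation}
In type $D_6$ we recover $I_1=H_2+c+5$ and $I_2=T(1)$.

\begin{rem}
In case (D), eliminating $g_2,\dots,g_r$ from Proposition \ref{chain} shows that the iterates $u_n$ of $x_1$ satisfy
\[
u_{n+r}-u_n=(1-\alpha\beta)\Big(\frac1{u_{n+1}}-\frac1{u_{n+r-1}}\Big).
\]
This is a travelling wave reduction of the lattice KdV equation. Hone, van der Kamp, Quispel and Tran \cite{HKQT} proved its integrability using brackets derived from a Lagrangian. Its relation to the dressing chain is studied in \cite{hk20}. We do not use those results, since we need the cluster bracket, every level set of $T(0)$, and type $A$ as well.
\end{rem}

\section{Liouville integrability}\label{s:liouville}

\subsection{Involutivity}

In this subsection $g_1,\dots,g_p$ are independent coordinates on $\C^p$, and $\partial_k=\partial/\partial g_k$. Let $\Sigma\subset\C^p$ be the $d$-dimensional variety parametrised by \eqref{gD} or \eqref{gA}. Following \cite{VS}, we consider the pencil of bivectors
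\[
\Pi_\la=\sum_{1\leq i<j\leq p}(-1)^{i+j+1}g_ig_j\,\partial_i\wedge\partial_j+\sum_{i=1}^p(\la-\gamma_i)\,\partial_i\wedge\partial_{i+1}.
\]
We shall not need the Jacobi identity for $\Pi_\la$. Put $E=\sum_k(-1)^{k+1}g_k\partial_k$ if $p$ is even, and $E=0$ if $p$ is odd. This vector field is tangent to $\Sigma$ and annihilates $T(\la)$. Call a covector \emph{admissible} if it vanishes on $E$.

\begin{lm}\label{casimir}
There is a polynomial $f$ such that $\Pi_\la(\xi,\dd T(\la))=f\,\xi(E)$ for every covector $\xi$. Consequently $\Pi_0(\dd T(\la_1),\dd T(\la_2))=0$ for all $\la_1,\la_2$.
\end{lm}

\begin{proof}
Let $w_k=(\la-\gamma_k)\partial_k\partial_{k+1}T$ be the sum over matchings that contain the edge $(k,k+1)$. The vertex $j$ is either unmatched or covered by one of two edges, so $g_j\partial_jT=T-w_{j-1}-w_j$. The alternating sums therefore telescope:
\[
\Big(\sum_{j>k}-\sum_{j<k}\Big)(-1)^{j+k+1}g_j\partial_jT=w_{k-1}-w_k+
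\begin{cases}0&(p\text{ odd}),\\(-1)^{k+1}(T-2w_p)&(p\text{ even}).\end{cases}
\]
Next, expanding $\partial_{k\pm1}T$ at the vertex $k$ gives
\begin{align*}
\partial_{k+1}T&=g_k\partial_k\partial_{k+1}T+(\la-\gamma_{k-1})\partial_{k-1}\partial_k\partial_{k+1}T,\\
\partial_{k-1}T&=g_k\partial_{k-1}\partial_kT+(\la-\gamma_k)\partial_{k-1}\partial_k\partial_{k+1}T.
\end{align*}
Hence $(\la-\gamma_k)\partial_{k+1}T-(\la-\gamma_{k-1})\partial_{k-1}T=g_k(w_k-w_{k-1})$. Adding $g_k$ times the telescoped sum, we get $\Pi_\la(\dd g_k,\dd T)=(T-2w_p)E(g_k)$, which is the first claim.

It follows that $\Pi_\la(\dd T(\la_1),\dd T(\la_2))$ vanishes at $\la=\la_1$ and at $\la=\la_2$. It is affine in $\la$, so for $\la_1\neq\la_2$ it vanishes identically. For $\la_1=\la_2$ it vanishes by skew-symmetry.
\end{proof}

The next two lemmas compare $\Pi_0$ with the cluster bracket.

\begin{lm}\label{gbracket}
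For $1\leq i<j\leq d$, the bracket \eqref{bracket} satisfies $\{g_i,g_j\}=\Pi_0(\dd g_i,\dd g_j)$.
\end{lm}

\begin{proof}
Let $\mathcal E=\sum_{k\text{ odd}}z_k\,\partial/\partial z_k$. For $1\leq k<j$, formula \eqref{bracket} gives
\[
\{z_k,g_j\}=(-1)^jg_j\,\mathcal E(z_k)-\delta_{k,j-1}\,z_{j-2},
\]
where $\delta_{k,l}$ is the Kronecker symbol. The function $g_i$ depends only on $z_1,\dots,z_i$, and it satisfies $\mathcal E(g_i)=(-1)^{i+1}g_i$ and $\partial g_i/\partial z_i=1/z_{i-1}$. Thus $\{g_i,g_j\}=(-1)^{i+j+1}g_ig_j-\delta_{i,j-1}$. This is the claim, since $\gamma_i=1$ and $j<p$.
\end{proof}

\begin{lm}\label{conormal}
At a general point of $\Sigma$, we have $\Pi_0(\xi,\kappa)=0$ whenever $\xi$ is admissible and $\kappa$ is conormal to $\Sigma$.
\end{lm}

\begin{proof}
Write $T_0=T(0)$, regarded as a function on $\C^p$. In case (D), $\Sigma$ is a hypersurface on which $T_0$ is constant and $\partial_pT_0=z_d\neq0$. So $\dd T_0$ spans the conormal line, and Lemma \ref{casimir} applies.

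In case (A), $\Sigma$ has codimension three. The derivative $\partial_kT=K_{k+1,k+p-1}$ is the lower left entry of $M_k$. By Lemma \ref{zero}, every $\partial_kT_0$ vanishes on $\Sigma$, so the covectors $\kappa_k=\dd(\partial_kT_0)$ are conormal. Consider the Hessian of $T_0$ in the variables $g_{p-1},g_p,g_1$. Its diagonal is zero, and on $\Sigma$ its other entries are
\begin{gather*}
\partial_{p-1}\partial_pT_0=K_{1,p-2}(0)=e,\qquad\partial_p\partial_1T_0=K_{2,p-1}(0)=1/e,\\
\partial_{p-1}\partial_1T_0=g_pK_{2,p-2}(0)=eg_p^2/c .
\end{gather*}
Its determinant $2eg_p^2/c$ is generically non-zero, so the $\kappa_k$ span the conormal space.

By Lemma \ref{casimir}, $\Pi_0(\dd g_i,\dd T_0)=fE(g_i)$ on $\C^p$. The left side vanishes on $\Sigma$, so $f$ vanishes on $\Sigma$ if $p$ is even. For either parity, applying $\partial_k$ and restricting to $\Sigma$ therefore gives $\Pi_0(\dd g_i,\kappa_k)=(\partial_kf)E(g_i)$. Hence $\Pi_0(\xi,\kappa_k)=(\partial_kf)\,\xi(E)=0$.
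\end{proof}

\begin{prop}\label{invol}
We have $\{H_i,H_j\}=0$ for all $i,j$.
\end{prop}

\begin{proof}
Regard $H_i$ as a coefficient of $T$ on $\C^p$. Let $\bar H_i$ be the rational function of $g_1,\dots,g_d$ which agrees with it on $\Sigma$. Both $\dd H_i$ and $\dd\bar H_i$ are admissible, and their difference is conormal along $\Sigma$. Lemmas \ref{gbracket}, \ref{conormal} and \ref{casimir}, in this order, give on $\Sigma$
\[
\{H_i,H_j\}=\Pi_0(\dd\bar H_i,\dd\bar H_j)=\Pi_0(\dd H_i,\dd H_j)=0.\qedhere
\]
\end{proof}

\subsection{Independence}

Let $P=K_{1,p-1}$ and $R=K_{2,p-1}$. By \eqref{product},
\begin{equation}\label{Mp}
M_p=\begin{pmatrix}g_pP+(\la-c)R&*\\P&*\end{pmatrix}.
\end{equation}
If $p$ is odd, $P$ is monic of degree $m+\eps$ and $R$ has lower degree. If $p$ is even, both have degree $m+\eps$, $R$ is monic, and $P$ has leading coefficient $g_1+g_3+\dots+g_{p-1}$. This sum is not identically zero: in case (D) its terms are independent, and in case (A) its last term $z_d/e$ has degree $d\geq3$ in $g_1,\dots,g_d$. For even $p$ we use the scaling \eqref{scaling} to make $P$ monic.

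In case (A) we have in addition $P(0)=0$ and $R(0)=1/e$. Let $\mathbb A$ be the affine space of pairs of polynomials $(P,R)$ subject to the conditions just listed. In every case $\dim\mathbb A=2m$.

\begin{lm}\label{PR}
The map $X\dashrightarrow\mathbb A$ given by $(P,R)$ is birational.
\end{lm}

\begin{proof}
For $1\leq j\leq p-1$, expansion at the first vertex gives
\[
K_{j,p-1}=g_jK_{j+1,p-1}+(\la-1)K_{j+2,p-1}.
\]
In particular $K_{j+1,p-1}(1)=g_{j+1}\cdots g_{p-1}$, which is generically non-zero. Setting $\la=1$ recovers $g_j$ from the pair $(K_{j,p-1},K_{j+1,p-1})$, and then $K_{j+2,p-1}$ is recovered too. By induction, $(P,R)$ determines $g_1,\dots,g_{p-1}$. So the map is generically injective, and the dimensions agree.
\end{proof}

\begin{thm}\label{main}
For all non-zero values of the parameters, the deformed maps of type $D_r$ $(r\geq4)$ and type $A_r$ $(r\geq2)$ are Liouville integrable. The functions $H_1,\dots,H_m$ in \eqref{Hdef} are independent first integrals of $\hphi$ in involution.
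\end{thm}

\begin{proof}
By Theorem \ref{lax} and Proposition \ref{invol}, only independence remains. By Lemma \ref{PR}, on a dense open subset of $X$ the polynomial $P$ has $m+\eps$ distinct roots $\la_i$, none equal to $c$. By \eqref{Mp}, $(\la_i-c)R(\la_i)$ is an eigenvalue of $M_p(\la_i)$, so it is a root of $\mu^2-T(\la_i)\mu+\Delta(\la_i)$. The values $R(\la_i)$ determine $R$, because its coefficient of $\la^{m+\eps}$ is fixed. Thus $T$ and $P$ determine $R$ up to finitely many choices.

It follows that the map $X\dashrightarrow\C^m\times\C^m$, given by $H=(H_1,\dots,H_m)$ and the $m$ free coefficients of $P$, is generically finite. Since $\dim X=2m$, it is dominant. Hence the $H_k$ are algebraically independent, and so functionally independent.
\end{proof}

\begin{cor}
For $d\geq3$ and $c\neq0$, consider the relations $x_j'x_j=c+x_{j-1}'x_{j+1}$ for $1\leq j\leq d-2$, with $x_0'=1$, completed by either of the pairs
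\begin{align*}
x_{d-1}'x_{d-1}&=c+x_{d-2}'x_d,& x_d'x_d&=c+(x_{d-1}')^2;\\
x_{d-1}'x_{d-1}&=c+x_{d-2}'x_d^2,& x_d'x_d&=\alpha+x_{d-1}'\qquad(\alpha^2=c).
\end{align*}
These deformations of the cluster maps of types $B_d$ and $C_d$ are Liouville integrable.
\end{cor}

\begin{proof}
The first system is case (D) of \eqref{normal} with $\alpha+\beta=0$. The second maps onto case (D) with $\alpha=\beta$ under the finite covering $z_d=x_d^2$, and we pull back $\omega$ and the $H_k$.
\end{proof}

\begin{cor}
If the parameters in \eqref{Dmap} or \eqref{Amap} are positive, then every orbit of $\hphi$ with positive initial data stays in a compact subset of the positive part of $X$.
\end{cor}

\begin{proof}
All the $g_j$ are positive. For even $p$, normalise $g_1+g_3+\dots+g_{p-1}=1$. By \eqref{top}, the $g_j$ are bounded above on a level set of $H_m$. The inequalities $z_j\leq g_jz_{j-1}$ and $z_{j-1}z_j\geq c/g_p$ then bound each $z_j$ above and away from zero.
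\end{proof}

\section{Laurentification of the deformed type $D_r$ map}\label{s:laurent}

Kim's conjecture is stated for a cluster map in $4N$ variables which lifts the deformed $D_{2N}$ map. We show that the same tau function substitution \cite{kim} works for every $r\geq4$. Take the $2r$ cluster variables
\[
\tau_0,\dots,\tau_r,\qquad\eta_2,\dots,\eta_{r-2},\qquad\rho,\ \sigma,
\]
and frozen variables $\alpha,\beta$. Abbreviate $\eta_0=\tau_0\tau_{r-1}$, $\eta_1=\tau_0\tau_r$, $\eta_{r-1}=\rho\sigma$ and $\theta=\tau_{r-1}\tau_r$. Define a map $\psi$ by $\tau_j'=\tau_{j+1}$ and
\begin{equation}\label{tau}
\begin{aligned}
\tau_{r+1}\tau_0&=\alpha\beta\,\tau_2\tau_{r-1}+\eta_2,\\
\eta_j'\eta_j&=\alpha\beta\,\theta\,\tau_j\tau_{j+1}+\eta_{j-1}'\eta_{j+1}\qquad(2\leq j\leq r-2),\\
\sigma'\rho&=\alpha\theta+\eta_{r-2}',\qquad\rho'\sigma=\beta\theta+\eta_{r-2}'.
\end{aligned}
\end{equation}
Then the quantities $z_j=\eta_j/(\tau_j\tau_{r-1})$ satisfy case (D) of \eqref{normal}.

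\begin{thm}\label{laurent}
For every $r\geq4$, the map $\psi$ is a cluster map, composed of $r$ mutations and a permutation, for the quiver whose two-form is
\[
\Omega=\sum_{j=1}^{r-2}\lf{z_j}{z_{j+1}}+\lf{\alpha\beta}{\tau_0}+\lf\rho\beta+\lf\sigma\alpha .
\]
In particular it has the Laurent property. For all $\alpha,\beta\in\C^*$ its symplectic reduction is $\hphi$, and hence is Liouville integrable.
\end{thm}

\begin{proof}
We use the covariance of the two-form \cite{GSV} in the following form. Suppose that the terms of the two-form containing a mutable variable $x$ are $\lf{x}{N_+/N_-}$, with coprime monomials $N_\pm$. Then the exchange relation at $x$ is $x'x=N_++N_-$, and the mutated quiver is read off from the same form, written in the new cluster.

For $1\leq j\leq r-1$ put
\[
\Omega_j=\sum_{i=1}^{j-2}\lf{z_i'}{z_{i+1}'}+\lf{z_j}{z_{j-1}'}+\sum_{i=j}^{r-2}\lf{z_i}{z_{i+1}}+\lf{c}{\tau_1\eta_j/\eta_{j-1}'}+\lf\rho\beta+\lf\sigma\alpha,
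\]
where $c=\alpha\beta$ is now a variable. Then $\Omega_1=\Omega$, and $\Omega_j$ is written in the variables present after the first $j-1$ relations of \eqref{tau}.

Let $j\leq r-2$ and $Y=z_{j-1}'z_{j+1}$. The next variable to be replaced is $x=\tau_0$ if $j=1$, and $x=\eta_j$ otherwise. It enters $\Omega_j$ through $\lf x{Y/c}$, so the $j$th relation in \eqref{tau} is its exchange relation. Moreover, $\eta_j\eta_j'/(\eta_{j-1}'\eta_{j+1})=z_jz_j'/Y$ and $z_jz_j'=c+Y$, whence
\[
\Omega_j-\Omega_{j+1}=\lf{c+Y}{Y}+\lf c{(c+Y)/Y}=\lf{1+Y/c}{Y/c}=0.
\]

For the last two steps, write $W=z_{r-2}'=\eta_{r-2}'/\theta$. Then
\[
\Omega_{r-1}=\sum_{i=1}^{r-3}\lf{z_i'}{z_{i+1}'}+\lf\rho{W/\alpha}+\lf\sigma{W/\beta}-2\lf{\tau_{r-1}}W+\lf c{\tau_1/(W\theta)} .
\]
So the last two relations in \eqref{tau} are the mutations at $\rho$ and $\sigma$. They give $\lf\rho{W/\alpha}=\lf{\alpha\theta/\sigma'}{W/\alpha}$ and $\lf\sigma{W/\beta}=\lf{\beta\theta/\rho'}{W/\beta}$. Substituting, we find
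\[
\Omega=\sum_{i=1}^{r-3}\lf{z_i'}{z_{i+1}'}+\lf W{\rho'\sigma'/\tau_r^2}+\lf c{\tau_1}+\lf{\rho'}\beta+\lf{\sigma'}\alpha .
\]
This is the original expression for $\Omega$ with every variable primed. Hence the quiver returns to itself up to relabelling, and the Laurent property follows from \cite{fz1}.

Finally, fix $\alpha$ and $\beta$. Replacing $\tau_0,\eta_2,\dots,\eta_{r-2},\rho$ by $z_1,\dots,z_{r-1}$ is an invertible monomial change of coordinates, after which $\Omega=\omega$. So the symplectic reduction of $\psi$ is $\hphi$, and Theorem \ref{main} applies.
\end{proof}

For $r=2N$ the map $\psi$ is the map $\psi_{D_{2N}}$ of \cite{kim}, so Theorem \ref{laurent} proves the conjecture made there.

\section{Linearisation and degree growth}\label{s:degree}

\subsection{Translation on the Jacobian}

The substitution $\mu=T/2+\la^\eps\zeta$ takes the spectral curve $\mu^2-T\mu+\Delta=0$ to
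\[
\Gamma_H:\qquad\zeta^2=F(\la):=\la^{-2\eps}\big(T(\la)^2/4-\Delta(\la)\big).
\]
Here $T$ is given by \eqref{Hdef} with $H\in\C^m$, and $F$ is a polynomial by Lemma \ref{zero}. Let $\cU\subset\C^m$ be the open set where $F$ has degree $2m+1$ and simple roots. For $H\in\cU$, the smooth completion of $\Gamma_H$ has genus $m$ and a single point $\infty$ at infinity.

\begin{lm}\label{smooth}
The set $\cU$ is non-empty. In case (D) with $m\geq2$ and $c\neq1$, it meets the hyperplane $T(c)=0$.
\end{lm}

\begin{proof}
We have $\deg F\leq2m+1$. The coefficient of $\la^{2m+1}$ is $1$ for odd $p$, and $H_m+\sum_j\gamma_j$ for even $p$. Multiple roots of $T^2/4-\Delta$ correspond to singular points of the plane curve $\Phi:=\mu^2-T\mu+\Delta=0$.

Varying $H_1$ adds multiples of $\la^{1+\eps}\mu$ to $\Phi$, so by Bertini's theorem the general curve is smooth where $\la\mu\neq0$. If $\mu=0$, then $\la$ is some $\gamma_j\neq0$ and $\partial_\mu\Phi=-T(\gamma_j)$. If $\la=0$ in case (D), then $\mu\in\{\alpha,\beta\}$ and $\partial_\la\Phi=\partial_\la\Delta(0)-H_1\mu$. In case (A), $F(0)$ equals $\nu H_1$ plus a constant. All these quantities are non-zero for general $H$, which proves the first claim.

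Within the hyperplane $T(c)=0$, we may still add multiples of $\la(\la-c)$ and $\la^{m-1}(\la-c)$ to $T$. Thus $H_1$, $H_m$ and $T(1)$ are non-constant there, and the same argument applies. The only point needing a new check is $(\la,\mu)=(c,0)$, where $\partial_\la\Phi=\partial_\la\Delta(c)\neq0$ because $c\neq1$.
\end{proof}

Let $\cJ\to\cU$ be the family of Jacobians of the curves $\Gamma_H$. Let $Q_k\in\Gamma_H$ be the point with $(\la,\mu)=(\gamma_k,0)$, and put
\[
q=[Q_2-\infty],\qquad\text{where }Q_2\text{ has coordinates }(\la,\zeta)=(1,-T(1)/2).
\]

We recall the Jacobi--Mumford description of the Jacobian \cite{mumford,cantor}. It is the ideal class group of the Dedekind domain $\cO=\C[\la,\zeta]/(\zeta^2-F)$, the maximal ideal of a point $Q$ corresponding to $[Q-\infty]$. Each class contains exactly one ideal $(u,\zeta-v)$ with $u,v\in\C[\la]$, $u$ monic, $\deg v<\deg u\leq m$ and $u\mid F-v^2$.

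\begin{thm}\label{jacobian}
In both cases, and for all non-zero values of the parameters, there is a birational map $X\dashrightarrow\cJ$ over $\cU$ which conjugates $\hphi$ to translation by $q$.
\end{thm}

\begin{proof}
The matrix $Z_k=\la^{-\eps}(M_k-\tfrac12TI)$ has polynomial entries by Lemma \ref{zero}, and $Z_k^2=FI$. Letting $\zeta$ act by $Z_k$ makes $\C[\la]^2$ a torsion-free $\cO$-module $V_k$ of rank one. It therefore has a class $[V_k]$ in the Jacobian. The scaling \eqref{scaling} does not change this class.

The matrix $L_k$ defines an injective $\cO$-linear map $V_{k+1}\to V_k$. Its cokernel has dimension one and is annihilated by $\det L_k=\gamma_k-\la$. It is also annihilated by $\mu$, which acts as $M_k=L_k(L_{k+1}\cdots L_{k+p-1})$. So the image is $V_k$ times the maximal ideal of $Q_k$, and
\begin{equation}\label{classes}
[V_{k+1}]=[V_k]+[Q_k-\infty].
\end{equation}
By Theorem \ref{lax}, $[V_2']=[V_3]=[V_2]+q$. The difference $[V_p]-[V_2]$ depends only on $H$, so also $[V_p']=[V_p]+q$.

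It remains to show that the map given by $(H,[V_p])$ is birational. Let $(v,u)^{\mathsf T}$ be the first column of $Z_p$. Sending the two basis vectors to $u$ and $\zeta-v$ identifies $V_p$ with the ideal $(u,\zeta-v)$, so the map is rational. By \eqref{Mp},
\[
u=\la^{-\eps}P,\qquad\la^\eps v+T/2\equiv(\la-c)R\pmod P .
\]
Here $u$ is monic of degree $m$, so the class $[V_p]$ determines $u$, and $v$ modulo $u$. Together with $H$, it thus determines $P$, and also $R$ when $P(c)\neq0$. By Lemma \ref{PR} the map is generically injective. Since $\cJ$ is irreducible of dimension $2m$, the map is birational.
\end{proof}

\subsection{Degree growth}

The tropical calculations in \cite{ghk,kim} concern the denominators of the tau functions, with the parameters as frozen variables. Here we consider the degree of $\hphi^n$ itself, as a birational map of $\PP^{2m}\supset X$, at each fixed value of the parameters.

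We use three facts about heights over the function field $\KK$ of a complex curve \cite[Chapters 4--6]{lang}.
\begin{itemize}
\item[(a)] A rational map of projective varieties increases heights at most linearly on the points where it is regular.
\item[(b)] On an abelian variety $J$ over $\KK$, the height of a symmetric very ample divisor differs by a bounded amount from a non-negative quadratic form $\hat h$.
\item[(c)] If $\hat h(\xi)=0$ for $\xi\in J(\KK)$, then a non-zero multiple of $\xi$ lies in $B(\C)$. Here $B$ is the $\KK/\C$-trace of $J$, its largest constant abelian subvariety.
\end{itemize}

\begin{thm}\label{growth}
In types $A_r$ and $D_r$, for all non-zero values of the parameters, $\deg\hphi^n=O(n^2)$. In type $D_r$ the following hold as well.
\begin{enumerate}
\item If $\alpha\beta=1$, then $\hphi^r$ is the identity.
\item If $\alpha\beta\neq1$ and $r\geq5$, then $\deg\hphi^n$ lies between two positive multiples of $n^2$ for all $n\geq1$.
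\end{enumerate}
\end{thm}

\begin{proof}
Let $C$ be the normalisation of an irreducible curve in $\cJ$ through a very general point. Put $\KK=\C(C)$, and let $J$ be the generic fibre of the pull-back of $\cJ\to\cU$ to $C$. The curve itself defines a point $\xi\in J(\KK)$. By the choice of $C$, the birational map of Theorem \ref{jacobian} is a local isomorphism at every point $\xi+nq$. Let $h_n$ be the height of the corresponding point of $\PP^{2m}(\KK)$, which is the degree of $\hphi^n$ along $C$. By (b), and by (a) applied in both directions, the ratio of $1+h_n$ to
\[
1+\hat h(\xi+nq)=n^2\hat h(q)+O(n)
\]
is bounded above and away from zero. If $C$ comes from a very general line in $\PP^{2m}$, then $h_n=\deg\hphi^n$. This gives the upper bound.

If $c=\alpha\beta=1$, then Proposition \ref{chain} shows that $\varphi$ permutes $g_1,\dots,g_r$ cyclically. This proves statement 1.

For statement 2, note that $h_n\leq h_0\deg\hphi^n$ for any $C$ as above. So it is enough to find one $C$ with $\hat h(q)>0$. Summing \eqref{classes} over a period gives $[Q_p-\infty]=-(r-1)q$. The section $s=2[Q_p-\infty]$ vanishes exactly where $Q_p$ is a Weierstrass point, that is, where $T(c)=0$. Since $m\geq2$, Lemma \ref{smooth} allows us to choose $C$ with a point $t_0$ at which $T(c)=0$. Then $s(t_0)=0$, but $s$ is not identically zero on $C$.

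A torsion section over a connected complex base which vanishes at one point vanishes everywhere. Hence $s$ is not torsion. Suppose that $\hat h(q)=0$. By (c), some non-zero multiple $b$ of $s$ lies in $B(\C)$. The inclusion of $B$ in $J$ extends over $C$, because the family is an abelian scheme over a smooth curve. The resulting homomorphism from $B$ to the fibre at $t_0$ is injective on torsion points, by the property just quoted, and so its kernel is finite. This kernel contains $b$, so $s$ is torsion, a contradiction.
\end{proof}

\section{Conclusion and future work}

We have shown that the two-parameter deformed cluster maps of types $D_r$ and $A_r$ are Liouville integrable in every rank, and that they are translations on hyperelliptic Jacobians. This proves the conjecture of \cite{kim} and answers the question left open in \cite{ghk}. The Lax pair also interprets the coefficients in \eqref{Dmap}: the parameters $\alpha$ and $\beta$ are the eigenvalues of the monodromy at $\la=0$, and the common coefficient $\alpha\beta$ is its determinant.

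Several questions remain. We have not shown that these families exhaust the integrable deformations in high rank, and our construction does not cover the exceptional types. In type $D_r$, Theorem \ref{jacobian} provides further birational maps commuting with $\hphi$, such as translation by the point $(\la,\mu)=(0,\alpha)$. It would be interesting to realise this translation by mutations of the quiver in Theorem \ref{laurent}, and to compare it with the commuting map found for $D_4$ in \cite{hkm25}.

\end{document}
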